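# Growth and mixing: the sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be a measure-preserving bi-Lipschitz homeomorphism of a compact metric space of dimension $d>1$, and let $L_n$ be the largest Lipschitz constant of $\phi^k$, $|k|\le n$. Frączek and Polterovich proved that $L_n\ge c(\log n)^{1/d}$ if $\phi$ mixes a Lipschitz function, and that $L_n\ge cn^{\nu/d}$ if the correlations are $O(n^{-\nu})$ with $\nu<1$. They asked for the sharp exponent in the second bound. We show that it is $\min\{2\nu/(d-1),1/d\}$, and that the optimal universal bound is $L_n/(\log n)^{1/(d-1)}\to\infty$. On connected spaces, square-summable correlations force $L_n\ge cn^{1/(d-1)}$. This exponent is sharp even for ergodic diffeomorphisms of $\mathbb T^d$.

## 1. Introduction

Let $(M,\rho)$ be a compact metric space with more than one point. Let $\phi$ be a bi-Lipschitz homeomorphism of $M$ preserving a Borel probability measure $\mu$. Put
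$$L_n=\max_{|k|\le n}\operatorname{Lip}(\phi^k).$$
This is the quantity $\widehat\Gamma_n(\phi)$ of [FP]. Let $N(r)$ be the least number of closed balls of radius $r$ covering $M$. The dimension condition of [FP], satisfied by compact $d$-manifolds, is
$$N(r)\le\kappa r^{-d}\qquad(0<r\le1).\tag{$D_d$}$$

Write $Uf=f\circ\phi$. For a unit vector $f\in L^2(\mu)$, put $c_k=\langle U^kf,f\rangle$. The system is *rigid* if $U^{p_i}\to\mathrm{Id}$ strongly for some $p_i\to\infty$. The letters $c,C$ denote positive constants independent of $n$; they may depend on the system and on $f$. We write $e(s)=e^{2\pi is}$, and $\|s\|$ for the distance from a real number $s$ to $\mathbb Z$.

### Known results

Under $(D_d)$, and for Lipschitz or Hölder $f$, Frączek and Polterovich [FP] proved the following.

* If $c_k\to0$, then $L_n\ge c(\log n)^{1/d}$ (Theorem 1.2 and Corollary 1.4).
* If $v(n)=o(n)$ are positive integers with $\sum_{1\le k\le n/v(n)}|c_{kv(n)}|\le1/4$, then $L_n\ge c(n/v(n))^{1/d}$ (Theorem 1.8). Hence summable correlations give $L_n\ge cn^{1/d}$, and $c_k=O(k^{-\nu})$ with $0<\nu<1$ gives $L_n\ge cn^{\nu/d}$ (Corollary 1.9).
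* If $\liminf L_n/(\log n)^{1/d}=0$, then the iterates of $\phi$ accumulate uniformly at the identity, so the system is rigid (Theorem 1.5).
* For each $d>0$, the Rudin–Shapiro shift has a metric satisfying $(D_d)$ with $L_n=O(n^{1/d})$, and a Lipschitz observable with $c_k=0$ for $k\ne0$ (Theorem 7.1).

Finding the sharp exponent in Corollary 1.9 is posed as an open problem in [FP, Remark 6.2]. I know of no later improvement of these bounds in this generality. Stronger growth and rigidity theorems for special classes of symplectic and area-preserving maps, such as [P, AFLXZ, WY], rely on symplectic or planar topology.

### New results

**Theorem 1.** *Assume $(D_d)$ with $d>1$, and let $f$ be any unit vector in $L^2(\mu)$.*

**(a)** *If $c_k\to0$, then $L_n/(\log n)^{1/(d-1)}\to\infty$.*

**(b)** *Let $\nu>0$. If $c_k=O(k^{-\nu})$, or if $\frac1n\sum_{k=0}^n|c_k|^2=O(n^{-2\nu})$, then*
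$$L_n\ge c\,n^{\beta},\qquad \beta=\min\Big\{\frac{2\nu}{d-1},\frac1d\Big\}.$$

**(c)** *If $M$ is connected, then*
$$L_n^{d-1}\ge \frac{c\,n}{\sum_{k=0}^n|c_k|^2}.$$
*In particular, $\sum|c_k|^2<\infty$ implies $L_n\ge cn^{1/(d-1)}$.*

**(d)** *If $\liminf L_n/(\log n)^{1/(d-1)}=0$, then the system is rigid.*

*If instead $(D_d)$ holds with $0<d\le1$, then $c_k\to0$ already implies $L_n\ge cn^{1/d}$.*

Each part is optimal. In the next theorem, an *example* satisfies all the standing assumptions of [FP]: $(D_d)$ holds, $\mu$ has full support, and $f$ is a real Lipschitz function with mean zero and $L^2$-norm one.

**Theorem 2.** *Let $d>1$ be real.*

**(a)** *For every $\omega(n)\to\infty$ there is an example with $c_k\to0$ and $L_n\le\omega(n)(\log n)^{1/(d-1)}$ for all large $n$.*

**(b)** *For every $\nu>0$ there is an example with $c_k=O(k^{-\nu})$ and $L_n=O(n^\beta(\log n)^{1/(d-1)})$. For $0<\nu\le\frac12$ there is an example with $\frac1n\sum_{k=0}^n|c_k|^2=O(n^{-2\nu})$ and $L_n=O(n^\beta)$.*

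**(c)** *There is a connected example with $c_k=0$ for $k\neq0$ and $L_n=O(n^{1/(d-1)})$.*

**(d)** *There is a non-rigid example with $L_n=O((\log n)^{1/(d-1)})$.*

So the exponent asked for in [FP] is $\beta$ when $d>1$. When $d\le1$ it is $1/d$, attained by the Rudin–Shapiro shift.

The examples built for Theorem 2 are not ergodic and are not manifolds. I do not claim that (a), (b) and (d) remain optimal in those narrower classes. The exponent in (c) does.

**Theorem 3.** *For every integer $d\ge3$ there is an ergodic volume-preserving $C^{d-2}$ diffeomorphism of $\mathbb T^d$ with $L_n=O(n^{1/(d-1)}\log^3n)$, for which a trigonometric polynomial of norm one has $\sum|c_k|^2<\infty$.*

For $d=2$, the skew shift $(x,y)\mapsto(x+\alpha,y+x)$, with $\alpha$ irrational, already shows this sharpness.

Theorem 1(a)–(c) follows from a statement that needs no dimension hypothesis. By Wiener's lemma, $f$ is orthogonal to all eigenfunctions of $U$ if and only if $\frac1n\sum_{k=0}^n|c_k|^2\to0$.

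**Theorem 4.** *Let $f$ be a unit vector orthogonal to all eigenfunctions. There is $\varepsilon\in(0,1]$ for which at least one of the following holds.*

**(A)** *$N(\varepsilon/L_n)>n$ for all $n\ge1$.*

**(B)** *The numbers $S_n=2N(\varepsilon/L_n)/L_n$ satisfy, for all integers $n,q\ge1$,*
$$S_n\ge\frac{n/q}{8\sum_{0\le k\le n/q}|c_{kq}|^2}.\tag{1}$$
*Moreover, whenever $0<a\le\frac1{10}$, $n/q\ge a^{-2}$, and $|c_k|\le a$ for $q\le k\le n$,*
$$S_n\ge\frac{\log(n/q)}{200\,a^2\log(1/a)}.\tag{2}$$

*If $M$ is connected, then (B) holds, with a suitable $\varepsilon$, for every unit vector $f$.*

Taking $q=v(n)$ in (1) improves Theorem 1.8 of [FP], for $d>1$ and every mixing rate, to
$$L_n\ge c\min\{n^{1/d},(n/v(n))^{1/(d-1)}\}.$$

**Method.** The standard count behind Kushnirenko's inequality (see [KKW, §2.4]) gives about $L_n^d$ distinguishable orbit segments. We save one power of $L_n$. Either a clopen set already forces linear complexity, or $f$ lives on nontrivial connected components. In the second case, a typical ball for the time-averaged metric contains a continuum. At a typical time, this continuum meets on the order of $L_n$ of the $L_n^d$ available cells. Time-averaged metrics themselves are a standard tool in the theory of scaling entropy [VZP].

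## 2. Saving one dimension

Let $\mathcal C(x)$ be the connected component of $x$, and put
$$D(x)=\operatorname{diam}\mathcal C(x),\qquad M_0=\{D=0\},\qquad M_+=\{D>0\}.$$
We use two classical facts [E, §6.1].

1. In a compact metric space, $\mathcal C(x)$ is the intersection of the clopen sets containing $x$.
2. If $A$ is a nonempty proper closed subset of a continuum, then every component of $A$ meets the boundary of $A$ in that continuum.

There are only countably many clopen sets in $M$. So the first fact gives a refining sequence of finite clopen partitions $\mathcal P_j$ whose atoms satisfy $\bigcap_j\mathcal P_j(x)=\mathcal C(x)$. By compactness, $D(x)=\lim_j\operatorname{diam}\mathcal P_j(x)$. Thus $D$ is Borel. The sets $M_0$ and $M_+$ are invariant.

Call a set $W$ *periodic* if $\phi^pW=W$ for some $p\ge1$. Call a function periodic if it is fixed by some $U^p$, $p\ge1$.

**Lemma 5.** *If some clopen set is not periodic, then (A) holds for some $\varepsilon\in(0,1]$. Otherwise, periodic functions vanishing outside $M_0$ are dense in $L^2(M_0,\mu)$.*

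*Proof.* Let $W$ be clopen and not periodic. Choose $\varepsilon\in(0,1]$ smaller than $\operatorname{dist}(W,M\setminus W)$. The sequences $(1_W(\phi^kx))_{k\in\mathbb Z}$ form a subshift. It is infinite, since otherwise a power of the shift would be the identity and $W$ would be periodic.

By the Morse–Hedlund theorem [MH], an infinite subshift has more than $n$ words of length $n$. The word $(1_W(\phi^kx))_{0\le k<n}$ is constant on each ball of radius $\varepsilon/L_n$. This gives (A).

Now suppose that all clopen sets are periodic. Given $g\in C(M)$, let $g_j$ be constant on each atom of $\mathcal P_j$, equal there to one of the values of $g$ on that atom. Then $g_j1_{M_0}$ is periodic and converges boundedly and pointwise to $g1_{M_0}$. The functions $g1_{M_0}$ are dense in $L^2(M_0,\mu)$. ∎

For a nonempty set $I\subset\{0,\dots,n\}$, put
$$\rho_I(x,y)=\frac1{|I|}\sum_{k\in I}\rho(\phi^kx,\phi^ky),\qquad D_I(x)=\frac1{|I|}\sum_{k\in I}D(\phi^kx).$$

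**Lemma 6.** *For $\varepsilon>0$, the set $\{D_I\ge\varepsilon\}$ can be covered by at most $2N(\varepsilon/L_n)/L_n$ closed $\rho_I$-balls of radius $4\varepsilon$.*

*Proof.* Suppose $D_I(z)\ge\varepsilon$, and let $B_z=\{x:\rho_I(x,z)\le\varepsilon\}$. We claim that there is a connected set $X_z\subset B_z$ with
$$\frac1{|I|}\sum_{k\in I}\operatorname{diam}\phi^kX_z\ge\varepsilon.\tag{3}$$
If $\mathcal C(z)\subset B_z$, take $X_z=\mathcal C(z)$. The left side of (3) is then $D_I(z)$. Otherwise, let $X_z$ be the component of $z$ in $\mathcal C(z)\cap B_z$. By the second fact above, it contains a point $x$ with $\rho_I(x,z)=\varepsilon$, and (3) follows.

Let $Z\subset\{D_I\ge\varepsilon\}$ be a finite set with pairwise $\rho_I$-distances greater than $4\varepsilon$. Put $r=\varepsilon/L_n$, and cover $M$ by $N(r)$ closed $\rho$-balls of radius $r$, which we call cells.

Fix $k\in I$. No cell meets both $\phi^kX_z$ and $\phi^kX_{z'}$ for distinct $z,z'\in Z$. Indeed, suppose that $x\in X_z$, $x'\in X_{z'}$ and $\rho(\phi^kx,\phi^kx')\le2r$. Applying $\phi^{j-k}$ gives $\rho(\phi^jx,\phi^jx')\le2\varepsilon$ for every $j\in I$. Then $\rho_I(z,z')\le4\varepsilon$, a contradiction.

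A connected set covered by $b$ cells has diameter at most $2rb$. To see this, map it to $\mathbb R$ by the distance from any one of its points. The image is an interval covered by $b$ intervals of length $2r$. Therefore
$$\sum_{z\in Z}\operatorname{diam}\phi^kX_z\le2rN(r).$$
Averaging over $k\in I$ and using (3) gives $|Z|\le2rN(r)/\varepsilon=2N(r)/L_n$. A maximal such $Z$ provides the cover. ∎

**Lemma 7.** *Let $f\in L^2(\mu)$ vanish almost everywhere on $M_0$, and let $\eta>0$. There is $\varepsilon\in(0,1]$ such that, for every $n$ and every nonempty $I\subset\{0,\dots,n\}$, some subspace $V\subset L^2(\mu)$ satisfies*
$$\dim V\le\frac{2N(\varepsilon/L_n)}{L_n},\qquad\frac1{|I|}\sum_{k\in I}\operatorname{dist}(U^kf,V)^2\le\eta^2.$$

*Proof.* Choose a Lipschitz function $g$ with $\|f-g1_{M_+}\|_2\le\eta/2$.

If $x\in M_+$ and $D_I(x)<\varepsilon$, then $0<D(\phi^kx)<2\varepsilon$ for at least half of the $k\in I$. By invariance of $\mu$,
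$$\mu(M_+\cap\{D_I<\varepsilon\})\le2\mu\{0<D<2\varepsilon\}.$$

By Lemma 6, partition $\{D_I\ge\varepsilon\}\subset M_+$ into at most $2N(\varepsilon/L_n)/L_n$ Borel sets $A_z$, with $\rho_I(x,z)\le4\varepsilon$ for $x\in A_z$. Let $V$ be the span of their indicators, and put $g_k=\sum_zg(\phi^kz)1_{A_z}\in V$. Then
$$\frac1{|I|}\sum_{k\in I}\|U^k(g1_{M_+})-g_k\|_2^2\le2\|g\|_\infty^2\,\mu\{0<D<2\varepsilon\}+8\varepsilon\|g\|_\infty\operatorname{Lip}(g).$$
The right side is independent of $n$ and $I$, and tends to zero with $\varepsilon$. Choose $\varepsilon$ to make it at most $\eta^2/4$, and apply the triangle inequality. ∎

## 3. The lower bounds

We need a version of Welch's inequality [W] for vectors that are only close to a subspace. Its use with a large tensor power follows Alon [A].

**Lemma 8.** *Let $u_1,\dots,u_m$ be unit vectors in a Hilbert space. Let $P$ be an orthogonal projection of finite rank $s$ with $\frac1m\sum_i\|Pu_i\|^2\ge\frac12$. For every integer $t\ge1$,*
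$$\frac1{m^2}\sum_{i,j}|\langle u_i,u_j\rangle|^{2t}\ge4^{-t}\binom{s+t-1}{t}^{-1}.$$

*Proof.* Let $T$ be the average of the rank-one projections onto the vectors $u_i^{\otimes t}$. The left side equals $\operatorname{tr}T^2$. Let $Q$ be the orthogonal projection onto the $t$-th symmetric power of the range of $P$, so that $\operatorname{tr}Q=\binom{s+t-1}t$. By Jensen's inequality,
$$\operatorname{tr}(TQ)=\frac1m\sum_i\|Pu_i\|^{2t}\ge2^{-t}.$$
Cauchy–Schwarz gives $(\operatorname{tr}TQ)^2\le\operatorname{tr}T^2\cdot\operatorname{tr}Q$. ∎

### Proof of Theorem 4

If $M$ is connected, then $M_0$ is empty. In general, Lemma 5 shows that either (A) holds or periodic functions are dense in $L^2(M_0,\mu)$. Periodic functions are finite sums of eigenfunctions, so in the latter case $f=0$ almost everywhere on $M_0$. It therefore suffices to prove (B) for unit vectors vanishing on $M_0$.

Take $\varepsilon$ from Lemma 7 with $\eta^2=1/2$. Let $I=q\mathbb Z\cap[0,n]$, so that $|I|\ge n/q$. Apply Lemma 8 to the vectors $U^kf$, $k\in I$, and the projection onto $V$. For some integer $1\le s\le S_n$ and all $t\ge1$, we get
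$$\frac1{|I|^2}\sum_{i,j\in I}|c_{i-j}|^{2t}\ge4^{-t}\binom{s+t-1}t^{-1}.\tag{4}$$

For $t=1$, the left side is at most $\frac2{|I|}\sum_{0\le k\le n/q}|c_{kq}|^2$ and the right side is $1/(4s)$. This proves (1).

For (2), take
$$t=\left\lfloor\frac{\log(n/q)}{2\log(1/a)}\right\rfloor\ge1.$$
The left side of (4) is at most $|I|^{-1}+a^{2t}\le2a^{2t}$. Use $\binom{s+t-1}t\le(e(s+t)/t)^t$ and take $t$-th roots. This gives $s+t\ge t/(8ea^2)$. Since $a\le1/10$, it follows that
$$s\ge\frac t{16ea^2}\ge\frac{\log(n/q)}{64e\,a^2\log(1/a)}.$$
As $64e<200$, this proves (2). ∎

### Proof of Theorem 1

Under $(D_d)$, alternative (A) gives $L_n\ge cn^{1/d}$, which suffices for (a) and (b). In alternative (B), we have $S_n\le CL_n^{d-1}$.

**(a)** Assume (B). For each $a\in(0,1/10]$, choose $q$ with $|c_k|\le a$ for all $k\ge q$. By (2),
$$\liminf_{n\to\infty}\frac{S_n}{\log n}\ge\frac1{200a^2\log(1/a)}.$$
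The sequence $S_n$ does not depend on $a$. Letting $a\to0$ proves the claim.

**(b)** Replacing $\nu$ by $\min\{\nu,(d-1)/(2d)\}$ does not change $\beta$, so we may assume $\nu<1/2$. The pointwise hypothesis then implies the mean-square one. In alternative (B), inequality (1) with $q=1$ gives $L_n^{d-1}\ge cn^{2\nu}$.

**(c)** This is (1) with $q=1$.

**The case $d\le1$.** Here $S_n$ is bounded, because $L_n\ge1$. The right side of (1), with $q=1$, tends to infinity. So (A) holds.

**(d)** The hypothesis excludes (A) for every $\varepsilon$, so the density conclusion of Lemma 5 holds. Fix unit vectors $f_1,\dots,f_m$ and $\eta\in(0,1)$. Choose $q$, as large as we wish, such that each $f_i1_{M_0}$ lies within $\eta$ of a function fixed by $U^q$.

Put $f_i^+=f_i1_{M_+}$ and $I=q\mathbb Z\cap[0,n]$. Apply Lemma 7 to each $f_i^+$ with accuracy $\eta/\sqrt{2m}$, and let $V$ be the sum of the resulting subspaces. Then $\dim V\le CL_n^{d-1}$. For at least half of the $k\in I$, all the vectors $U^kf_i^+$ lie within $\eta$ of $V$.

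Their projections to $V$ form an $m$-tuple in a product of unit balls. This product can be partitioned into at most $\exp(C'L_n^{d-1})$ sets of diameter at most $\eta$. For a suitable large $n$, that number is smaller than $n/(2q)$. Hence there are $j<k$ in $I$ with $\|U^kf_i^+-U^jf_i^+\|_2\le3\eta$ for all $i$.

The integer $p=k-j$ is a positive multiple of $q$, so $\|U^pf_i-f_i\|_2\le5\eta$ for all $i$. Separability of $L^2(\mu)$ and a diagonal argument give rigidity. ∎

## 4. Optimality: proof of Theorem 2

Give $K=\{0,1\}^{\mathbb N}$ the fair coin measure and the metric $\rho_K(x,x')=2^{-b/(d-1)}$, where $b$ is the length of the longest common prefix. Let $M=K\times\mathbb T$, with the maximum metric and the product measure. It satisfies $(D_d)$.

For $\theta:K\to\mathbb R$, put
$$\phi(x,y)=(x,y+\theta(x)),\qquad f(x,y)=\sqrt2\cos2\pi y.$$
Then
$$c_n=\operatorname{Re}\int_Ke(n\theta(x))\,dx,\qquad L_n\le1+\sup_{x\ne x'}\frac{\min\{1,n|\theta(x)-\theta(x')|\}}{\rho_K(x,x')}.\tag{5}$$

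We choose $\theta$ at random. Obtaining Fourier decay from random Cantor constructions goes back to Salem [S]; see also [ŁP].

**Proposition 9.** *Let $H:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with $H(2x)\le2^{\min(1,d-1)}H(x)$. There is $\theta$ such that*
$$L_n\le5H(n)^{1/(d-1)}\quad\text{for all }n,\qquad|c_n|\le C_0\sqrt{\frac{\log n}{H(n)}}\quad\text{for large }n,$$
*where $C_0$ is an absolute constant.*

*Proof.* Put $b_j=\lfloor\log_2H(2^j)\rfloor$, so that $b_{j+1}-b_j\in\{0,1\}$. Take independent fair bits $\xi_{j,v}$, indexed by $j\ge1$ and $v\in\{0,1\}^{b_j}$. Define
$$\theta(x)=\sum_{j\ge1}2^{-j}\xi_{j,\,x|b_j},$$
where $x|b$ is the prefix of $x$ of length $b$. Given $n$, let $2^J\le n<2^{J+1}$.

*Growth.* Suppose the longest common prefix of $x,x'$ has length $b$. Let $j\ge1$ be least with $b_j>b$. Then
$$|\theta(x)-\theta(x')|\le2^{1-j},\qquad\rho_K(x,x')^{-1}\le H(2^j)^{1/(d-1)}.$$
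If $j\le J$, the quotient in (5) is at most $H(n)^{1/(d-1)}$. If $j>J$, it is at most
$$n2^{1-j}\,2^{j-J}H(2^J)^{1/(d-1)}\le4H(n)^{1/(d-1)}.$$

*Correlations.* For each $x$, the variable $\theta(x)$ is uniform on $[0,1]$. Hence $\mathbb Ec_n=0$ for $n\ge1$. Reveal the bits one at a time, level by level, and consider the Doob martingale of $c_n$.

Revealing $\xi_{j,v}$ affects only those $x$ with prefix $v$, a set of measure $2^{-b_j}$. Put $s_j=\pi n2^{-j}$. For such $x$, the conditional expectation of $e(n\theta(x))$ changes by a number of modulus
$$|\sin s_j|\prod_{i>j}|\cos s_i|=\frac{\sin^2s_j}{s_j}\le\min\{s_j,s_j^{-1}\}\le2\pi\,2^{-|j-J|}.$$
There are $2^{b_j}$ bits at level $j$, and $|b_j-b_J|\le|j-J|$. So the squares of the bounds on the martingale increments sum to at most
$$4\pi^2\sum_j2^{-b_j}4^{-|j-J|}\le12\pi^2\,2^{-b_J}\le\frac{48\pi^2}{H(n)}.$$
Azuma's inequality gives $\mathbb P(|c_n|>\lambda)\le2\exp(-\lambda^2H(n)/(96\pi^2))$. Take $\lambda=C_0\sqrt{\log n/H(n)}$ with $C_0^2=192\pi^2$, and apply Borel–Cantelli. ∎

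For asymptotic statements, the hypotheses on $H$ need only hold for $x\ge x_0$, since we may replace $H(x)$ by $H(\max\{x,x_0\})$.

**Part (a).** Take $H(x)=g(x)\log x$, where $g$ is nondecreasing and unbounded, $g(2x)/g(x)\to1$, and $g(n)=o(\omega(n)^{d-1})$. A step function with sufficiently sparse unit jumps has these properties.

**Part (d).** Take $H(x)=4C_0^2\log x$. Then $|c_n|\le1/2$ for large $n$, which excludes rigidity.

**Part (b).** If $2\nu\ge(d-1)/d$, then $\beta=1/d$, and the Rudin–Shapiro example of [FP] gives both assertions. Otherwise $2\nu<\min(1,d-1)$, and $H(x)=x^{2\nu}\log x$ gives the first assertion.

For the second, take $\theta(x)=\sum_{i\ge1}x_i\lambda^i$ with $\lambda=2^{-1/(2\nu)}<1/2$. If the longest common prefix of $x,x'$ has length $b$, then both $|\theta(x)-\theta(x')|$ and $\|\theta(x)-\theta(x')\|$ are comparable to $\lambda^b$. By (5),
$$L_n\le1+C\sup_b\min\{1,n\lambda^b\}\,2^{b/(d-1)}\le C'n^{2\nu/(d-1)}.$$
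The usual bound for the Fejér kernel gives
$$\begin{aligned}\frac1n\sum_{k=0}^n|c_k|^2&\le C\iint\min\{1,(n\|\theta(x)-\theta(x')\|)^{-2}\}\,dx\,dx'\\&\le C'\sum_{b\ge0}2^{-b}\min\{1,(n\lambda^b)^{-2}\}\le C''n^{-2\nu}.\end{aligned}$$

**Part (c).** The Rudin–Shapiro subshift $\Sigma\subset\{\pm1\}^{\mathbb Z}$ is minimal and has $O(n)$ words of length $n$. Under its invariant measure, the coordinates have mean zero and are pairwise orthogonal [FP, §7]. Consider the cone
$$M=\{tx:0\le t\le1,\ x\in\Sigma\},\qquad\rho(u,v)=\sup_{k\in\mathbb Z}\frac{|u_k-v_k|}{(1+|k|)^{1/(d-1)}}.$$
It is compact and connected. A point is determined to within $r$ by specifying $t$ to within $r$ and the symbols $x_k$ with $|k|\le(2/r)^{d-1}$. Thus $(D_d)$ holds.

Since $1+|k+j|\le(1+|k|)(1+|j|)$, the shift has $L_n\le(1+n)^{1/(d-1)}$. Let $\mu$ be the law of $tx$, with $t$ uniform and independent of $x$. Then $f(u)=\sqrt3\,u_0$ has the required properties. ∎

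## 5. Diffeomorphisms of tori: proof of Theorem 3

We use a skew product over a translation, as in [F] and [FP, §6], but with a badly approximable vector and a random cocycle.

Let $m=d-1\ge2$. Write $|\cdot|$ for the maximum norm on $\mathbb R^m$ and for the induced distance to zero on $\mathbb T^m$. Choose $\alpha$ so that $1,\alpha_1,\dots,\alpha_m$ is a basis of a real number field. It is classical [Sch, Chapters II and IV] that
$$\|k\cdot\alpha\|\ge c|k|^{-m}\quad(0\ne k\in\mathbb Z^m),\qquad|n\alpha|\ge cn^{-1/m}\ \text{ in }\mathbb T^m\quad(n\ge1).\tag{6}$$

### Frequencies

For $j\ge1$, the lattice
$$\{(2^{-j}k,\ 2^{jm}(k\cdot\alpha-p)):k\in\mathbb Z^m,\ p\in\mathbb Z\}$$
has covolume one. By (6), the lengths of its nonzero vectors are bounded below uniformly in $j$. By Minkowski's second theorem, it contains $m+1$ independent vectors of uniformly bounded length. The matrix with these rows has determinant at least one in absolute value, so its inverse is uniformly bounded.

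Let $B_j\subset\mathbb Z^m$ consist of the corresponding vectors $k$. Then
$$|k|\le C2^j,\qquad\|k\cdot\alpha\|\le C2^{-jm}\qquad(k\in B_j).\tag{7}$$
Applying the matrix to $(w,0)$ shows that $\max_{k\in B_j}|k\cdot w|\ge c2^j|w|$ for $w\in\mathbb R^m$.

For $u\in\mathbb T^m$, put $\psi_j(u)=\max_{k\in B_j}\|k\cdot u\|$. This function is even and subadditive. By the preceding bounds, there is $\gamma\in(0,1)$, independent of $j$, such that
$$|u|\le\gamma2^{-j}\quad\Longrightarrow\quad\psi_j(u)\ge\gamma2^j|u|.\tag{8}$$
Define
$$\tau(u,v)=\sup_{j\ge1}\ j\min\{\psi_j(u),\psi_j(v)\}\in[0,\infty].$$

**Lemma 10.** *There is $C$ such that, for all $T\ge1$,*
$$\sum_{n\ge1}\operatorname{Leb}\{u\in\mathbb T^m:\tau(u,n\alpha)\le T\}\le e^{CT}.$$

*Proof.* Constants in this proof do not depend on $T$. Put $E_j=\{\psi_j\le T/j\}$ for $j\ge1$. For $a\ge0$, put
$$r_a=\frac{4T2^{-a}}{\gamma(a+1)},\qquad w_a=\Big(\frac{24T}{\gamma^2(a+1)}\Big)^m,$$
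and let $\Pi=\prod_{a\ge0}(1+2w_a)$. Since $m\ge2$, comparison with an integral gives $\log\Pi\le CT$. We use two observations.

* By (8), the intersection of $E_j$ with a set of diameter at most $\gamma2^{-j}$ has diameter at most $r_j$. Also $\operatorname{diam}\mathbb T^m\le r_0$.
* For $j>a$, a set of diameter at most $r_a$ splits into at most $1+w_a2^{m(j-a-1)}$ sets of diameter at most $\gamma2^{-j}$. Indeed, one set suffices if $r_a\le\gamma2^{-j}$. Otherwise a grid gives at most $(3r_a2^j/\gamma)^m$ sets.

Fix $J\ge1$. For $A\subset\{1,\dots,J\}$, put $E_A=\bigcap_{j\in A}E_j$ and $A^c=\{1,\dots,J\}\setminus A$. Alternating the two observations, we cover $E_A$ by at most
$$Q(A)=\prod_{(a,j)}\big(1+w_a2^{m(j-a-1)}\big)$$
sets of diameter at most $2^{-J}$. The product runs over pairs $a<j$ of consecutive elements of $A\cup\{0,J+1\}$.

If $\tau(u,v)\le T$, then $(u,v)\in E_A\times E_{A^c}$ for some $A$. We have $\operatorname{Leb}(E_A)\le C2^{-mJ}Q(A)$. By (6), the points $n\alpha$ with $1\le n\le2^{mJ}$ are $c2^{-J}$-separated, so at most $CQ(A^c)$ of them lie in $E_{A^c}$. Hence
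$$\sum_{n=1}^{2^{mJ}}\operatorname{Leb}\{u:\tau(u,n\alpha)\le T\}\le C2^{-mJ}\sum_AQ(A)Q(A^c).\tag{9}$$

In $Q(A)$, the factors with $j=a+1$ have product at most $\Pi$. Each remaining factor is $1+w_a2^{m\ell}$, where $\{a+1,\dots,a+\ell\}$ is a maximal interval of $A^c$. The maximal intervals of $A$ and $A^c$ together partition $\{1,\dots,J\}$, and each partition into intervals comes from exactly two sets $A$. So (9) is at most $2C\Pi^2Y_J$, where
$$Y_J=\sum_{\text{partitions}}\ \prod_{\{a+1,\dots,a+\ell\}}(2^{-m\ell}+w_a).$$

Separating the last interval gives
$$Y_0=1,\qquad Y_J=\sum_{a=0}^{J-1}Y_a\big(2^{-m(J-a)}+w_a\big).$$
Put $P_J=\prod_{a<J}(1+2w_a)$. Then $\sum_{a<J}P_aw_a=(P_J-1)/2$, and $\sum_{\ell\ge1}2^{-m\ell}\le1/3$. By induction,
$$Y_J\le P_J/3+(P_J-1)/2\le P_J\le\Pi.$$
Thus (9) is at most $2C\Pi^3$, uniformly in $J$. ∎

### The diffeomorphism

Let $B_j'=B_j\cup(B_j+B_j)$. These sets have bounded cardinality and satisfy (7) with a larger constant. With independent standard Gaussians $X_{j,k},X'_{j,k}$, put
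$$g_j(x)=j^2\sum_{k\in B_j'}\big(X_{j,k}\cos2\pi k\cdot x+X'_{j,k}\sin2\pi k\cdot x\big),$$
$$h_n(x)=\sum_{j\ge1}\big(g_j(x+n\alpha)-g_j(x)\big)\qquad(n\in\mathbb Z).$$
Almost surely, $|X_{j,k}|+|X'_{j,k}|=O(j)$. By (7), for $0\le r\le m-1$,
$$\|h_n\|_{C^r}\le C\sum_{j\ge1}j^32^{jr}\min\{1,|n|2^{-jm}\}<\infty.\tag{10}$$
So $\phi(x,y)=(x+\alpha,y+h_1(x))$ is a volume-preserving $C^{d-2}$ diffeomorphism of $\mathbb T^m\times\mathbb T$, with $\phi^n(x,y)=(x+n\alpha,y+h_n(x))$. Taking $r=1$ in (10) gives $L_n=O(n^{1/m}\log^3n)$.

For $\ell\in\mathbb Z\setminus\{0\}$, put $F_n(\ell)=\int e(\ell h_n(x))\,dx$. Write $u=x-x'$ and $v=n\alpha$. The variable $h_n(x)-h_n(x')$ is a centered Gaussian with variance
$$\sigma^2(u,v)=\sum_jj^4\sum_{k\in B_j'}|e(k\cdot u)-1|^2\,|e(k\cdot v)-1|^2.$$

Fix $j$ and put $\zeta=\min\{\psi_j(u),\psi_j(v)\}$. Choose $k_1,k_2\in B_j$ with $\|k_1\cdot u\|\ge\zeta$ and $\|k_2\cdot v\|\ge\zeta$. By the triangle inequality, some $k\in\{k_1,k_2,k_1+k_2\}$ has both $\|k\cdot u\|\ge\zeta/2$ and $\|k\cdot v\|\ge\zeta/2$. Since $|e(s)-1|\ge4\|s\|$, we obtain $\sigma^2\ge\tau^4$. Lemma 10 now gives
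$$\mathbb E\sum_{n\ge1}|F_n(\ell)|^2=\sum_{n\ge1}\int_{\mathbb T^m}e^{-2\pi^2\ell^2\sigma^2(u,n\alpha)}\,du\le\sum_{T=1}^\infty e^{-(T-1)^4}e^{CT}<\infty.$$

Fix a realization for which (10) holds and $\sum_n|F_n(\ell)|^2<\infty$ for every $\ell\ne0$. The function $f=\sqrt2\cos2\pi y$ has $c_n=\operatorname{Re}F_n(1)$, so its correlations are square-summable.

Finally, each character $e(k\cdot x+\ell y)$ with $\ell\ne0$ has correlations of modulus $|F_n(\ell)|\to0$. It is therefore orthogonal to all invariant functions. Invariant functions thus depend only on $x$, and they are constant because translation by $\alpha$ is ergodic. Hence $\phi$ is ergodic. ∎
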